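\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\recalled}{}
\newtheorem*{theorem*}{Theorem \recalled}
\newtheorem*{corollary*}{Corollary \recalled}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\tX}{\widetilde X}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On fundamental groups of astheno-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study rank one local systems on compact astheno-K\"ahler manifolds. We show that Beauville's theorem on torsion characters of K\"ahler groups holds for these manifolds up to a single Galois orbit of characters. This orbit comes from a holomorphic map of the universal cover to the upper half-plane, as for Inoue surfaces. As a consequence, a polycyclic fundamental group is virtually nilpotent whenever the first Betti number is even or a balanced metric also exists. Moreover, we construct astheno-K\"ahler manifolds with an exceptional orbit from every Salem number and from every number field with exactly one real place.
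\end{abstract}

\maketitle

\section*{Introduction}

A Hermitian metric $\omega$ on a compact complex manifold of dimension $n\geq2$ is \emph{astheno-K\"ahler} if $\partial\db\omega^{n-2}=0$. K\"ahler manifolds, all compact complex surfaces and all pluriclosed threefolds carry such metrics. Jost and Yau \cite{JY} introduced the condition in order to extend the restrictions that harmonic maps impose on K\"ahler groups, see also \cite{CT}. Their method applies to reductive representations. In what follows, $X$ is a compact connected complex manifold, $\tX$ is its universal cover, $\pi=\pi_1(X)$, and
\[
\Sigma^1(X):=\{\chi\in\operatorname{Hom}(\pi,\C^*) : H^1(X,\chi)\neq0\}.
\]

\medskip

In this paper, we address the solvable side of the problem, which is governed by $\Sigma^1(X)$. For K\"ahler manifolds it is well understood. Beauville \cite{Be} proved that $\Sigma^1(X)$ consists of torsion characters when $\pi'/\pi''$ is finitely generated, and Arapura and Nori \cite{AN} proved that polycyclic K\"ahler groups are virtually nilpotent. See \cite{Si2,Ca,De} for more general results. Both statements fail for Inoue surfaces \cite{In}, so one asks to what extent they survive on astheno-K\"ahler manifolds. The results known to us concern particular complex structures. Angella, Dubickas, Otiman and Stelzig \cite{ADOS} showed that Oeljeklaus-Toma manifolds \cite{OT} of dimension at least four have no astheno-K\"ahler metric, and Endo-Pajitnov manifolds are treated in \cite{COS}.

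We prove that the phenomenon seen on Inoue surfaces is the only way in which Beauville's theorem can fail. Below, $\HH$ is the upper half-plane.

\renewcommand{\recalled}{\ref{thm:main}}
\begin{theorem*}
Let $X$ be astheno-K\"ahler, and let $\chi$ be an isolated point of $\Sigma^1(X)$ whose values are algebraic units. If $\chi$ is not torsion, then:
\begin{enumerate}
\item there is a unique character $\chi_X\colon\pi\to\R_{>0}$ for which some non-constant holomorphic map $w\colon\tX\to\HH$ satisfies $w\circ\gamma=\chi_X(\gamma)w+b(\gamma)$, with $b(\gamma)\in\R$, for all $\gamma\in\pi$;
\item $\chi$ is a Galois conjugate of $\chi_X$, and $\dim H^1(X,\chi)=1$;
\item $b_1(X)$ is odd, and $X$ has no strongly Gauduchon metric;
\item if $\chi_X(\pi)=\lambda^{\Z}$ with $\lambda>1$, then $\lambda$ is a Pisot or a Salem number;
\item if $\chi$ is unitary, then $\chi_X(\pi)$ is generated by a Salem number.
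\end{enumerate}
If $\pi'/\pi''$ is finitely generated, then every point of $\Sigma^1(X)$ is isolated and takes unit values.
\end{theorem*}

The theorem of Arapura and Nori then extends as follows. Note that non-toral nilmanifolds can be both balanced and astheno-K\"ahler \cite{LU}.

\renewcommand{\recalled}{\ref{cor:polycyclic}}
\begin{corollary*}
Let $X$ be astheno-K\"ahler with virtually polycyclic fundamental group. If $b_1(X)$ is even, or if $X$ has a strongly Gauduchon metric (for instance, a balanced one), then $\pi$ is virtually nilpotent.
\end{corollary*}

These obstructions are topological, so they apply to all complex structures at once. For example, no astheno-K\"ahler manifold has the fundamental group of an Oeljeklaus-Toma manifold with an even number of real places. In dimension three they are obstructions to pluriclosed metrics.

The strategy comes from \cite{ADOS}. There, $\partial\db$-exact positive forms turn a metric condition into a constraint on the absolute values of the conjugates of a unit, and the constraint is then confronted with the Galois action and with Kronecker's theorem. The last step is also the one used in \cite{Be}. On an arbitrary manifold there is no invariant coframe from which to build positive forms. We obtain them instead from harmonic maps with non-reductive monodromy, which exist by a theorem of L\"ubke \cite{Lu}. For surfaces, the link between equivariant pluriharmonic functions and Inoue's construction is due to Brunella \cite{Br}.

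We also show that exceptional characters are plentiful in higher dimension. Table \ref{table} collects the groups of units that can or cannot be the image of $\chi_X$. Two points remain open. We do not decide its last row, and we do not know whether isolated points of $\Sigma^1(X)$ always take unit values.

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
\textbf{image of $\chi_X$} & \textbf{occurs} & \textbf{ref.}\\
\hline\hline
positive units of a field with exactly one real place & always & Prop. \ref{prop:field}\\
\hline
$\lambda^\Z$, $\lambda$ a Salem number & always & Prop. \ref{prop:salem}\\
\hline
$\lambda^\Z$, $\lambda$ quadratic, or cubic with non-real conjugates & always & \cite{In}\\
\hline
$\lambda^\Z$, $\lambda$ neither Pisot nor Salem & never & Thm. \ref{thm:main}\\
\hline
$\lambda^\Z$, $\lambda$ any other Pisot unit & not decided & \\
\hline\hline
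\end{tabular}
\medskip
\caption{Exceptional characters of astheno-K\"ahler manifolds ($\lambda>1$ is a unit).}
\label{table}
\end{table}

Section \ref{sec:class} fixes the notation and proves the basic identities. Section \ref{sec:cohom} treats characters of degree zero (Proposition \ref{prop:zero}) and of negative degree (Proposition \ref{prop:negative}), and deduces Theorem \ref{thm:main} and Corollary \ref{cor:polycyclic}. The examples are in Section \ref{sec:examples}.

\section{The class of astheno-K\"ahler manifolds}\label{sec:class}

\subsection{Degree of a character}
In Sections \ref{sec:class} and \ref{sec:cohom}, $\omega$ is an astheno-K\"ahler metric on $X$, $\Lambda$ is the trace with respect to $\omega$, and $\Psi:=\omega^{n-2}$. By Stokes' theorem,
\begin{equation}\label{eq:stokes}
\int_X\ddb\eta\wedge\Psi=0\qquad\text{for every $(1,1)$-form $\eta$ on $X$.}
\end{equation}
Let $\omega_G$ be a Gauduchon metric conformal to $\omega$ \cite{Ga}, and put $\deg\sigma:=\int_X\sigma\wedge\omega_G^{n-1}$ for a $(1,1)$-form $\sigma$.

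A smooth function $\ell\colon\tX\to\R$ is \emph{additive} if $d\ell$ descends to $X$. The number $\delta(\ell):=\deg(\ddb\ell)$ depends only on $[d\ell]$, so $\delta$ is a linear form on $H^1(X,\R)$. A \emph{gauge} for a character $\chi$ is a function with $\ell\circ\gamma=\ell+\log|\chi(\gamma)|$. The \emph{degree} of $\chi$ is $\delta(\chi):=\delta(\ell)$.

The following known facts will be used.

\begin{theorem}[\cite{Ga,Lu}]\label{thm:known}
With the above notation:
\begin{itemize}
\item The equation $\Lambda\ddb k=\Lambda\sigma$ has a solution $k$ on $X$ if and only if $\deg\sigma=0$. \cite{Ga}
\item If $A$ is a complex $(1,1)$-form with $\Lambda A=0$, then $A\wedge\bar A\wedge\Psi\leq0$, with equality only where $A=0$. If $\sigma,\sigma'\geq0$, then $\sigma\wedge\sigma'\wedge\Psi\geq0$, with equality only where $\sigma\wedge\sigma'=0$. (Linear algebra.)
\item Let $\rho\colon\pi\to GL_r(\C)$ be stable, meaning that
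\[
\frac{\delta(\det\rho|_W)}{\dim W}<\frac{\delta(\det\rho)}{r}
\]
for every invariant subspace $0\neq W\neq\C^r$. Then the flat bundle has an Einstein metric. Its conformal class is a $\rho$-equivariant map $u\colon\tX\to PGL_r(\C)/PU(r)$ with $\Lambda\nabla^{0,1}\partial u=0$. \cite{Lu}
\end{itemize}
\end{theorem}

The next lemma is a form of the Hodge index theorem, compare \cite{CR}.

\begin{lemma}\label{lem:index}
\begin{enumerate}
\item If $\sigma$ is a closed real $(1,1)$-form with $\deg\sigma=0$ and $\int_X\sigma^2\wedge\Psi=0$, then $\sigma=\ddb k$ for a real function $k$ on $X$.
\item If $\ell,\ell'$ are additive, then $\int_X\ddb\ell\wedge\ddb\ell'\wedge\Psi=0$. If $\delta(\ell)=0$, then $\ell+k$ is pluriharmonic for some function $k$ on $X$.
\item The form $\delta$ vanishes if and only if $b_1(X)$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $k$ so that $\sigma':=\sigma-\ddb k$ has trace zero. The form $\sigma'^2-\sigma^2$ is $\partial\db$-exact, so $\int_X\sigma'^2\wedge\Psi=0$ and $\sigma'=0$.

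(2) Polarize $\ddb(i\partial\ell\wedge\db\ell)=-(\ddb\ell)^2$, and apply \eqref{eq:stokes} and (1).

(3) By (2), $\ker\delta$ consists of the classes $[\Re\theta]$ of closed holomorphic $1$-forms $\theta$. The map $\theta\mapsto[\Re\theta]$ is injective by the maximum principle. Thus $\ker\delta$ has even dimension and codimension at most one.
\end{proof}

\subsection{Maps to hyperbolic space}
A class in $H^1(X,\chi)$ is represented by a smooth function $f\colon\tX\to\C$ with
\[
f\circ\gamma=\chi(\gamma)f+b(\gamma).
\]
The class is zero exactly when the cocycle $b$ is a coboundary. Given a gauge $\ell$, the pair $u=(f,e^\ell)$ is an equivariant map to the upper half-space $\mathbf H^3=\C\times\R_{>0}$, on which $\gamma$ acts by $(\zeta,y)\mapsto(\chi(\gamma)\zeta+b(\gamma),|\chi(\gamma)|y)$. The hyperbolic metric is $g=d\ell^2+e^{-2\ell}|df|^2$. We set
\begin{gather*}
L:=\ddb\ell,\qquad S:=i\partial\ell\wedge\db\ell,\qquad
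T:=\tfrac i2\big(\partial f\wedge\db\bar f+\partial\bar f\wedge\db f\big),\qquad E:=S+e^{-2\ell}T,\\
A:=\ddb f-i(\partial\ell\wedge\db f+\partial f\wedge\db\ell),\qquad B:=L+e^{-2\ell}T.
\end{gather*}
The forms $L$, $S$, $e^{-2\ell}T$, $E$, $B$ and $e^{-2\ell}A\wedge\bar A$ descend to $X$. The form $E$ is the pull-back of the Hermitian extension of $g$ by $\partial u$, while $A$ and $B$ are the components of the complex Hessian of $u$. So $\Lambda\nabla^{0,1}\partial u=0$ reads $\Lambda A=\Lambda B=0$, and $u$ is pluriharmonic when $A=B=0$.

The second formula below is the Bochner identity of \cite{JY} in these coordinates.

\begin{lemma}\label{lem:bochner}
For all smooth $f$ and $\ell$,
\begin{align}
\ddb(e^{-2\ell}T)&=e^{-2\ell}\big(2(S-L)\wedge T-A\wedge\bar A\big),\label{eq:linear}\\
\ddb E&=E\wedge E-e^{-2\ell}A\wedge\bar A-B\wedge B.\label{eq:bochner}
\end{align}
\end{lemma}

\begin{proof}
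Formula \eqref{eq:linear} is the sum of the formulas for $\Re f$ and $\Im f$, so assume that $f$ is real. Put $Q:=i(\partial\ell\wedge\db f+\partial f\wedge\db\ell)$. Then $Q^2=-2S\wedge T$ and $\ddb e^{-2\ell}=e^{-2\ell}(4S-2L)$. The Leibniz rule gives
\[
\ddb(e^{-2\ell}T)=e^{-2\ell}\big((4S-2L)\wedge T+2Q\wedge\ddb f-(\ddb f)^2\big).
\]
Completing the square yields \eqref{eq:linear}. Adding $\ddb S=-L^2$ and using $S^2=0$ yields \eqref{eq:bochner}.
\end{proof}

\section{Cohomological properties of astheno-K\"ahler manifolds}\label{sec:cohom}

\subsection{Characters of degree zero}
These behave as in the K\"ahler case. The proof uses the circle action on Higgs fields, see \cite{Si1}.

\begin{proposition}\label{prop:zero}
An isolated point $\chi$ of $\Sigma^1(X)$ with $\delta(\chi)=0$ is unitary.
\end{proposition}

\begin{proof}
Suppose that $\chi$ is not unitary. By Lemma \ref{lem:index} it has a pluriharmonic gauge $\ell$. Then $\theta:=\partial\ell$ is a non-zero closed holomorphic $1$-form on $X$.

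\emph{Step 1: the operator $f\mapsto\Lambda A$ is bijective on functions with $f\circ\gamma=\chi(\gamma)f$.}
Write $f=e^\ell s$, so that $|s|$ is a function on $X$. Then $A=e^\ell(\ddb s-sS)$. If $\Lambda A=0$, then
\[
\Lambda\ddb|s|^2=2|s|^2\Lambda S+|\partial s|^2+|\db s|^2\geq0 .
\]
By the maximum principle the right-hand side vanishes. Hence $s$ is constant and $sS=0$, so $s=0$. The operator is elliptic with real scalar symbol, so it has index zero and is bijective.

\emph{Step 2: deformation of $\chi$.}
By Step 1, a non-zero class in $H^1(X,\chi)$ has a representative $f$ with $\Lambda A=0$. Integrate \eqref{eq:linear} against $\Psi$. Since $L=0$, both terms on the right are non-negative, so $A=0$ and $S\wedge T=0$. In terms of $\alpha:=e^{-\ell}\partial f$ and $\alpha':=e^{-\ell}\db f$, this gives
\[
\theta\wedge\alpha=\bar\theta\wedge\alpha'=0,\qquad
\partial\alpha=\db\alpha'=0,\qquad
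\db\alpha=-\theta\wedge\alpha',\qquad
\partial\alpha'=\alpha\wedge\bar\theta .
\]
For $|t|=1$, these equations are preserved by $(\theta,\alpha,\alpha')\mapsto(t\theta,t\alpha,\alpha')$. Let $\ell_t$ be a real function with $\partial\ell_t=t\theta$. Let $\chi_t$ be the character with gauge $\ell_t$ and $\chi_t/|\chi_t|=\chi/|\chi|$. The equations show that $e^{\ell_t}(t\alpha+\alpha')$ is closed, and that its primitive $f_t$ satisfies $A=0$ with respect to $\ell_t$.

As $f_t$ is not constant, Step 1 for $\chi_t$ shows that its class in $H^1(X,\chi_t)$ is not zero. Finally, $\log|\chi_t|=[2\Re(t\theta)]$ is injective in $t$. So $\chi=\chi_1$ is not isolated, a contradiction.
\end{proof}

\subsection{Characters of negative degree}
Here no isolation or arithmetic hypothesis is needed.

\begin{proposition}\label{prop:negative}
Let $\chi\in\Sigma^1(X)$ with $\delta(\chi)<0$. Then $\chi$ is real and positive, $\dim H^1(X,\chi)=1$, and there is a non-constant holomorphic map $w\colon\tX\to\HH$ with $w\circ\gamma=\chi(\gamma)w+b(\gamma)$ and $b(\gamma)\in\R$. No other positive character admits such a map. In particular, $\Sigma^1(X)$ has at most one point of negative degree.
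\end{proposition}

\begin{proof}
Fix a cocycle $b$ with non-zero class. The group $\pi$ then preserves no geodesic of $\mathbf H^3$. Indeed, the foot of an invariant vertical line would make $b$ a coboundary, and the top of an invariant half-circle would force $|\chi|=1$.

\emph{Step 1: a pluriharmonic map.}
The only invariant line of $\rho=\left(\begin{smallmatrix}\chi&b\\0&1\end{smallmatrix}\right)$ is the first axis, and $\delta(\chi)<\delta(\chi)/2$. So $\rho$ is stable. Theorem \ref{thm:known} gives an equivariant map $u=(f,e^\ell)$ with $\Lambda A=\Lambda B=0$. Integrating \eqref{eq:bochner} against $\Psi$, we obtain
\[
A=B=0,\qquad E\wedge E=0 .
\]
Thus $u$ is pluriharmonic, hence real-analytic, and $\partial u$ has rank at most one. The form $\beta:=-L$ has positive degree, so $u$ is not constant.

The bundle $F:=u^*T\mathbf H^3\otimes\C$ descends to $X$. Its curvature has type $(1,1)$, because $\partial u$ has rank at most one. So $F$ is a holomorphic bundle, and $\partial u$ is a holomorphic section of $\Omega^1_X\otimes F$. Saturating its image, we factor $\partial u$ through a line bundle $\mathcal L$. We get a form $\eta\in H^0(X,\Omega^1_X\otimes\mathcal L)$ and a map $\mathcal L\to F$ that vanishes only in codimension at least two.

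Let $X^\circ:=\{\partial u\neq0\}$, the complement of a proper analytic subset. The relation $d^\nabla du=0$ gives $\eta\wedge\partial\eta=0$. Hence, locally on $X^\circ$, we have $u=U\circ z$, where $z$ is a holomorphic submersion to a disc and $U$ is harmonic.

We call a function or a tensor \emph{basic} if on $X^\circ$ it is locally a pull-back by $z$. Smooth basic $(1,1)$-forms, such as $E$ and $\beta$, are closed, and the product of two of them is zero. We note that
\begin{equation}\label{eq:basic}
\text{a real function $k$ on $X$ is basic as soon as $\ddb k$ is basic.}
\end{equation}
Indeed, in that case $\ddb(k^2E)=2i\partial k\wedge\db k\wedge E$. By \eqref{eq:stokes} this form vanishes, so $\partial k\wedge dz=0$.

\emph{Step 2: $\mathcal L$ is a subbundle of $F$.}
Otherwise, the meromorphic section of $\mathbb P(F)$ defined by $\mathcal L$ has a point of indeterminacy $p$. Resolve it by a modification. Over a small neighbourhood of $p$ we obtain a smooth map $G$ from the modification to $\mathbb P(T\mathbf H^3\otimes\C)$, which lifts $u$. On $X^\circ$ it factors through $z$, so its real rank is at most two everywhere.

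The preimage of $p$ contains a holomorphic disc that $G$ immerses into the fibre over $u(p)$. Near the centre of this disc $G$ has constant rank two, so its local image coincides with the image of the disc. Then $u$ is constant on an open set, which is absurd.

\emph{Step 3: $\mathcal L^{-1}$ has positive degree.}
Let $v$ be a local holomorphic frame of $\mathcal L$. By Step 2, the curvature form $\kappa:=\ddb\log|v|^2$ of $\mathcal L^{-1}$ is smooth on $X$. On $X^\circ$ we can take $v=\partial U/\partial z$, so $\kappa$ is basic. Extend $g$ complex bilinearly. Since $\nabla_{\bar z}v=0$ and $\mathbf H^3$ has curvature $-1$,
\[
\partial_z\partial_{\bar z}\log|v|^2=
\frac{|\nabla_zv|^2|v|^2-|g(\nabla_zv,\bar v)|^2}{|v|^4}+\frac{|v|^4-|g(v,v)|^2}{|v|^2}.
\]
Both terms are non-negative. If they vanish identically, then $\C v$ is a parallel line spanned by a real vector, and $U$ maps into a geodesic. By analyticity this geodesic contains $u(\tX)$, so it is $\pi$-invariant. This was excluded, hence $\deg\kappa>0$.

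\emph{Step 4: every basic $q\in H^0(X,\operatorname{Sym}^2\Omega^1_X)$ is zero.}
Suppose $q\neq0$, and write $q=s\eta^2$ with $s$ a meromorphic section of $\mathcal L^{-2}$. By Step 3, the divisor $D$ of $s$ is not zero.

Choose $c\in\R$ with $\deg(\kappa-c\beta)=0$. Since $(\kappa-c\beta)^2=0$, Lemma \ref{lem:index} and \eqref{eq:basic} give a basic function $k$ on $X$ with $\kappa-c\beta=\ddb k$. Expressing $s$ in the frame $v$, put
\[
\psi:=\log\frac{|s|}{|v|^2}+k-c\ell .
\]
This function does not depend on $v$. It is basic, and it is pluriharmonic outside $D$. So $\partial\psi$ is a basic meromorphic $1$-form on $X$ with poles along $D$. The meromorphic function $\Phi:=(\partial\psi)^2/q$ is basic. It is not constant, since $q$ has no poles.

Resolving $\Phi$ and taking the Stein factorization, we get a modification $\widehat X\to X$ and a map $\widehat X\to C$ onto a compact curve, with connected fibres. As $\Phi$ and $\ell$ are basic, $d\ell$ vanishes on the general fibre. Therefore its class is pulled back from $H^1(C,\R)$. It is then the class of the real part of a closed holomorphic $1$-form on $\widehat X$, and this form descends to $X$. We conclude that $\delta(\chi)=0$, a contradiction.

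\emph{Step 5: the map $w$.}
The Hopf differential $g(\partial u,\partial u)$ is holomorphic and basic, so it vanishes by Step 4. Thus $U$ is a conformal minimal immersion, and $\mathcal L\oplus\overline{\mathcal L}$ is the complexification of an oriented plane bundle on $X$. Let $\nu$ be its unit normal.

The tensor $-g(\partial u,\nabla^{1,0}\nu)$ is smooth on $X$. On $X^\circ$ it equals $g(\nabla_zU_z,\nu)\,dz^2$, which is holomorphic by the Codazzi equation. So it also vanishes by Step 4, and $U$ is totally geodesic. By analyticity, $u$ maps into a hyperbolic plane. This plane is $\pi$-invariant, and $u$ is holomorphic for one of its two orientations.

The plane is not a hemisphere, because $\chi$ is not unitary, so it is vertical. After a complex affine change of $f$, the function $f$ is real and $w:=f+ie^\ell$ is holomorphic. Then $\chi$ and $b$ are real, and $\chi>0$ because $w\circ\gamma$ is holomorphic. The class we started from is a complex multiple of $[\Re w]$.

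\emph{Step 6: uniqueness.}
Let $w'$ be a map as in the statement for a positive character $\chi'$. Put $y:=\Im w$, $y':=\Im w'$, $\ell':=\log y'$ and $\beta':=-\ddb\ell'$. The forms $\beta,\beta'$ are semipositive and not identically zero. By Lemma \ref{lem:index}(2) we have $\beta\wedge\beta'=0$. So $dw\wedge dw'=0$, and $\ell'$ is basic.

Write $\delta(\chi')=c\,\delta(\chi)$, with $c>0$. By Lemma \ref{lem:index}(2) and \eqref{eq:basic}, there is a basic function $k$ on $X$ such that $\psi:=\ell'-c\ell+k$ is pluriharmonic. Step 4 applied to $(\partial\psi)^2$ shows that $\psi$ is constant. Hence $\chi'=\chi^c$.

Exchanging $w$ and $w'$ if necessary, assume $c\leq1$. Let $m$ be the maximum of $y'/y^c$, which is a function on $X$. Then $my^c-y'$ is non-negative, plurisuperharmonic and zero somewhere, so it vanishes. Thus $y^c$ is pluriharmonic, which forces $c=1$. Therefore $\chi'=\chi$, and $w'-mw$ is a real constant. Together with Step 5, this gives $\dim H^1(X,\chi)=1$.
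\end{proof}

\subsection{Galois conjugation and polycyclic groups}
Recall that a real algebraic integer $\lambda>1$ is \emph{Pisot} if its other conjugates lie in the open unit disc. It is \emph{Salem} if they lie in the closed disc and at least one lies on the circle.

\begin{theorem}\label{thm:main}
Let $X$ be astheno-K\"ahler, and let $\chi$ be an isolated point of $\Sigma^1(X)$ whose values are algebraic units. If $\chi$ is not torsion, then:
\begin{enumerate}
\item there is a unique character $\chi_X\colon\pi\to\R_{>0}$ for which some non-constant holomorphic map $w\colon\tX\to\HH$ satisfies $w\circ\gamma=\chi_X(\gamma)w+b(\gamma)$, with $b(\gamma)\in\R$, for all $\gamma\in\pi$;
\item $\chi$ is a Galois conjugate of $\chi_X$, and $\dim H^1(X,\chi)=1$;
\item $b_1(X)$ is odd, and $X$ has no strongly Gauduchon metric;
\item if $\chi_X(\pi)=\lambda^{\Z}$ with $\lambda>1$, then $\lambda$ is a Pisot or a Salem number;
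\item if $\chi$ is unitary, then $\chi_X(\pi)$ is generated by a Salem number.
\end{enumerate}
If $\pi'/\pi''$ is finitely generated, then every point of $\Sigma^1(X)$ is isolated and takes unit values.
\end{theorem}

\begin{proof}
Let $K$ be the number field generated by $\chi(\pi)$. Its embeddings give distinct characters $\chi_1,\dots,\chi_d$. The algebraic set $\Sigma^1(X)$ and the function $\dim H^1(X,\cdot)$ are invariant under $\operatorname{Aut}(\C)$, so all the $\chi_j$ are isolated points with the same multiplicity. Units have norm $\pm1$, hence
\begin{equation}\label{eq:product}
\delta(\chi_1)+\dots+\delta(\chi_d)=0 .
\end{equation}
If all these degrees were zero, all the $\chi_j$ would be unitary by Proposition \ref{prop:zero}. By Kronecker's theorem, $\chi$ would then be torsion. So some $\chi_j$ has negative degree. Proposition \ref{prop:negative} gives (1) and (2), with $\chi_X=\chi_j$. It also shows that the other conjugates have non-negative degree.

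(3) Since $\delta\neq0$, the number $b_1(X)$ is odd by Lemma \ref{lem:index}. Put $\ell=\log\Im w$. If a metric $\omega'$ satisfied $\partial\omega'^{n-1}=\db\xi$, then Stokes' theorem would give $\int_X\ddb\ell\wedge\omega'^{n-1}=0$. This is impossible, because $\ddb\ell$ is seminegative and not zero.

(4) The conjugate of $\chi_X$ that sends $\lambda$ to $\lambda'$ has degree $\delta(\chi_X)\log|\lambda'|/\log\lambda$. Hence $|\lambda'|\leq1$ whenever $\lambda'\neq\lambda$.

(5) If $\chi$ is unitary, then $\chi^{-1}=\bar\chi$ is a conjugate of $\chi$. So $\chi_X^{-1}$ is a conjugate of $\chi_X$. The degrees of these two characters cancel in \eqref{eq:product}. All other conjugates therefore have degree zero, and are unitary by Proposition \ref{prop:zero}. The logarithmic embedding thus maps the torsion-free group $\chi_X(\pi)$ isomorphically onto a discrete subgroup of a line. Its generator $\lambda>1$ has a conjugate of modulus one, so it is a Salem number by (4).

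For the last assertion, let $\chi\neq1$. All the cohomology of $\pi/\pi'$ with coefficients in $\chi$ vanishes, so
\begin{equation}\label{eq:eigen}
H^1(X,\chi)=\operatorname{Hom}_\pi(\pi'/\pi'',\C_\chi).
\end{equation}
If $\pi'/\pi''$ is finitely generated, only finitely many characters occur here, and their values are eigenvalues of invertible integer matrices.
\end{proof}

\begin{corollary}\label{cor:polycyclic}
Let $X$ be astheno-K\"ahler with virtually polycyclic fundamental group. If $b_1(X)$ is even, or if $X$ has a strongly Gauduchon metric (for instance, a balanced one), then $\pi$ is virtually nilpotent.
\end{corollary}

\begin{proof}
By Mal'cev's theorem, $\pi$ has a polycyclic normal subgroup $\Gamma$ of finite index with $\Gamma'$ nilpotent. Let $Y\to X$ be the corresponding cover, with the lifted metrics.

A strongly Gauduchon metric on $X$ lifts to $Y$. If instead $b_1(X)$ is even, then $\delta$ vanishes on $H^1(X,\R)$. The form $\delta$ of $Y$ is invariant under deck transformations, so by averaging it vanishes too, and $b_1(Y)$ is even. In both cases, Theorem \ref{thm:main} shows that $\Sigma^1(Y)$ consists of torsion characters.

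By \eqref{eq:eigen}, a subgroup of finite index in $\Gamma$ acts unipotently on $(\Gamma'/\Gamma'')\otimes\Q$. It then acts unipotently on all the rational lower central quotients of $\Gamma'$. Hence $\Gamma$ is virtually nilpotent.
\end{proof}

\section{Astheno-K\"ahler metrics from number fields}\label{sec:examples}

\subsection{Fields with one real place}
The following manifolds combine the construction of \cite{OT} with additional flat directions, along which the surplus units act by translations.

\begin{proposition}\label{prop:field}
Let $K$ be a number field with exactly one real embedding $\sigma$ and $t\geq1$ pairs of complex embeddings, and let $\mathcal U$ be the group of units with $\sigma>0$. There is an astheno-K\"ahler manifold $X$ of dimension $1+t+\lfloor t/2\rfloor$ with polycyclic fundamental group, such that $\chi_X\in\Sigma^1(X)$ and $\chi_X(\pi)=\sigma(\mathcal U)$.
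\end{proposition}

\begin{proof}
Put $k=\lfloor t/2\rfloor$, and choose one embedding $\tau_1,\dots,\tau_t$ from each pair. In the Euclidean space $\C^k$, let $p_1,\dots,p_t$ be the vertices of a regular simplex centred at the origin, with $|p_j|^2=(t-1)/t^2$. They span a real subspace $V$ of dimension $t-1$. For $\varepsilon\in\mathcal U$, define $\mathbf t(\varepsilon)\in V$ by
\[
\langle p_j,\mathbf t(\varepsilon)\rangle=-\log|\tau_j(\varepsilon)|^2-\tfrac1t\log\sigma(\varepsilon),\qquad j=1,\dots,t .
\]
This is possible because the right-hand sides add up to zero. By Dirichlet's theorem, $(\log\sigma,\mathbf t)$ embeds $\mathcal U$ as a lattice in $\R\times V$.

Let $(a,\varepsilon)\in\mathcal O_K\rtimes\mathcal U$ act on $\HH\times\C^k\times\C^t$ by
\[
(w,\zeta,z_j)\longmapsto\big(\sigma(\varepsilon)w+\sigma(a),\ \zeta+\mathbf t(\varepsilon),\ \tau_j(\varepsilon)z_j+\tau_j(a)\big).
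\]
If $t$ is even, add a non-zero translation of $\zeta$ orthogonal to $V$. The action is free, proper and cocompact, since $\mathcal O_K$ is a lattice in $\R\times\C^t$. Call the quotient $X$. The function $\Re w$ defines a non-zero class in $H^1(X,\sigma)$, so $\chi_X=\sigma$.

Let $\omega_0$ be the K\"ahler form of $|dw|^2/y^2+|d\zeta|^2$, where $y=\Im w$. Put $h_j:=y^{1/t}e^{\langle p_j,\zeta\rangle}$, so that $h_1\cdots h_t=y$. The metric
\[
\omega:=\omega_0+\sum_jh_j\,i\,dz_j\wedge d\bar z_j
\]
is invariant. Up to factors with constant coefficients in $dz,d\bar z$, the terms of $\omega^{n-2}$ are
\[
y\,\omega_0^{k-1},\qquad (y/h_j)\,\omega_0^{k},\qquad (y/h_jh_l)\,\omega_0^{k+1}.
\]
The first is $\partial\db$-closed because $y$ is pluriharmonic, and the last has top degree on $\HH\times\C^k$. The function $y/h_j$ is an eigenfunction of the Laplacian of $\omega_0$, with eigenvalue $-\frac1t(1-\frac1t)+|p_j|^2=0$. So the middle terms are $\partial\db$-closed as well.
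\end{proof}

\subsection{Salem numbers}
We now show that part (5) of Theorem \ref{thm:main} is optimal. The construction is modelled on Inoue's surfaces $S^+$ \cite{In}.

\begin{proposition}\label{prop:salem}
For every Salem number $\lambda$ there is an astheno-K\"ahler manifold $X$ with polycyclic fundamental group, such that $\chi_X\in\Sigma^1(X)$ and $\chi_X(\pi)=\lambda^\Z$.
\end{proposition}

\begin{proof}
\emph{Step 1: the manifold.}
Let $\lambda^{\pm1},\tau_1^{\pm1},\dots,\tau_m^{\pm1}$ be the conjugates of $\lambda$, and put $r=m+3$. On $\C^r$ consider $H(\zeta,\zeta')=\sum_j\epsilon_j\zeta_j\bar\zeta_j'$. The last three signs $\epsilon_j$ are $+,+,-$, and the others are fixed below. For $v=(x,a,p)\in\R^2\times\C^r$ and $s\in\R$, define a map of $\HH\times\C\times\C^r$ by
\[
g_{v,s}(w,z,\zeta):=\big(w+x,\ z+aw+2iH(\zeta,p)+iH(p,p)+\tfrac12ax+s,\ \zeta+p\big).
\]
One computes $g_{v,s}g_{v',s'}=g_{v+v',\,s+s'+\Omega(v,v')}$, where
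\[
\Omega(v,v'):=\tfrac12(ax'-a'x)-2\Im H(p',p).
\]
This Heisenberg group acts simply transitively on each level set of $y=\Im w$. Let $R=\operatorname{diag}(\tau_1,\dots,\tau_m,1,1,1)$ and $D(w,z,\zeta):=(\lambda w,z,R\zeta)$. Conjugation by $D$ fixes $s$ and sends $v$ to $(\lambda x,\lambda^{-1}a,Rp)$.

Let $*$ be the involution of $\Q(\lambda)$ with $\lambda^*=\lambda^{-1}$. On $\Z[\lambda]$, the form $\operatorname{Tr}\big((\lambda-\lambda^{-1})\xi\,\xi'^*\big)$ is integral, alternating, non-degenerate and invariant under multiplication by $\lambda$. The decomposition $\Z[\lambda]\otimes\R=\R^2\oplus\C\oplus\dots\oplus\C$ is orthogonal for it. So, after rescaling the coordinates and choosing $\epsilon_1,\dots,\epsilon_m$, this form is the restriction of $\Omega$. Adding a copy of $\Z[i]$ in each of the last three coordinates, we get a $D$-invariant lattice $M$ on which $\Omega$ is integral.

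The maps $g_{v,s}$ with $(v,s)\in M\times\Z$, together with $D$, generate a polycyclic group that acts freely, properly and cocompactly. Call the quotient $X$; it has dimension $n=r+2$. As before, $\Re w$ defines a non-zero class, and $\chi_X(\pi)=\lambda^\Z$.

\emph{Step 2: the metric.}
The function $f:=(\Im z-H(\zeta,\zeta))/y$ satisfies $f\circ g_{v,s}=f+a$ and $f\circ D=\lambda^{-1}f$. Hence, for any $c_j>0$,
\[
\omega:=\omega_0+y^2\,i\partial f\wedge\db f,\qquad
\omega_0:=\frac{i\,dw\wedge d\bar w}{y^2}+\sum_j\frac{i\,d\zeta_j\wedge d\bar\zeta_j}{c_j},
\]
is a Hermitian metric on $X$. Apply \eqref{eq:linear} with $\ell=-\log y$. Here $S=L$ and $yA=\ddb(yf)=-\ddb H(\zeta,\zeta)$. Since $\omega_0$ is closed, we get
\[
\ddb\omega^{n-2}=-r\,\omega_0^{r-1}\wedge\big(\ddb H(\zeta,\zeta)\big)^2 .
\]
The right-hand side is a non-zero constant times $\big(\sum_{j<l}\epsilon_j\epsilon_lc_jc_l\big)\,\omega_0^{r+1}$. The sum is positive when $c_{m+1}=c_{m+2}$ is large and the other $c_j$ equal $1$. It is negative when $c_{m+2}=c_{m+3}$ is large and the others equal $1$. So it vanishes for some positive $c_j$, and then $\omega$ is astheno-K\"ahler.
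\end{proof}

\end{document}
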